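\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Mohar--Salas theorem on the non-ergodicity
of the Wang--Swendsen--Koteck\'y algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mohar and Salas that Kempe changes
preserve the degree modulo $12$ of a four-coloring of a three-colorable
triangulation of a closed oriented surface, and that the toroidal grid
$T(3L,3M)$ has at least two Kempe classes whenever $L,M\ge 3$. The invariance
follows by writing the degree as a sum of winding numbers. A single array of
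colors then gives a four-coloring of degree $\pm6$ on all these grids at once.
In particular, the zero-temperature Wang--Swendsen--Koteck\'y algorithm with
four colors is not ergodic on any of them.
\end{abstract}

\section{Introduction}

At zero temperature, the $q$-state Potts antiferromagnet on a $q$-colorable
graph is the uniform distribution on its proper $q$-colorings. The cluster
algorithm of Wang, Swendsen and Koteck\'y (WSK) \cite{WSK89,WSK90} attempts to
sample this distribution by random Kempe changes. It is ergodic precisely when
any two colorings are joined by a sequence of such changes.

Mohar and Salas \cite{MS} showed that this fails for $q=4$ on the triangular
lattice with periodic boundary conditions. Their theorem has two parts. The
first says that, on a three-colorable triangulation of a closed oriented
surface, the topological degree of a four-coloring is a Kempe invariant
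modulo~$12$. They prove it by mapping the triangulation to an auxiliary torus
with $24$ faces and following these faces through a Kempe change. The second
says that the grid $T(3L,3M)$ with $3\le L\le M$ has a four-coloring of degree
$6$ modulo~$12$. This part is much longer. It uses four coloring algorithms for
square grids, one for each residue of $L$ modulo~$4$, and eight families of
strips to pass from squares to rectangles.

Our aim is to prove both parts directly. We attach a winding number to every
vertex, so that the degree is the sum of these numbers over any one color
class. One summation then shows that the degree is invariant modulo~$4$, and
another that it is divisible by~$3$. For the second part, we replace all the
algorithms and strips by one array, which can be checked by eye. Whatever the
size of the grid, only three vertices of color~$4$ in the resulting coloring
have a non-zero winding number. No result from the literature is assumed.

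Section~\ref{sec.setup} fixes the notation and describes the earlier work on
which we draw. The invariance is proved in Section~\ref{sec.degree}
(Theorem~\ref{thm.invariant}), and the colorings are constructed in
Section~\ref{sec.torus} (Theorem~\ref{thm.existence}).
Section~\ref{sec.summary} contains some closing comments.

\section{Basic setup}\label{sec.setup}

All colorings are proper, and a four-coloring takes its values in
$\{1,2,3,4\}$; it need not use all four. We write $\rho(v)$ for the number of
neighbors of a vertex $v$, and call a triangulation \emph{even} if every
$\rho(v)$ is even.

For $m,n\ge3$, the triangulation $T(m,n)$ of the torus has vertex set
$\Z_m\times\Z_n$. The neighbors of $(x,y)$, in cyclic order, are
\begin{equation}\label{eq.nbrs}
(x+1,y),\ (x+1,y+1),\ (x,y+1),\ (x-1,y),\ (x-1,y-1),\ (x,y-1).
\end{equation}
The residue of $x+y$ modulo $3$ defines a three-coloring of $T(3L,3M)$.

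\subsection{Kempe changes}

A \emph{Kempe change} selects two colors and a connected component $K$ of the
subgraph induced by the vertices of these colors, and exchanges the two colors
on $K$. The colorings that can be reached from a given one form its
\emph{Kempe class}. Let $\kappa(G,q)$ be the number of Kempe classes of
$q$-colorings of a graph $G$. A global permutation of the colors is a product
of Kempe changes, so $\kappa(G,q)$ is the same whether or not we identify
colorings that differ by such a permutation.

\subsection{Earlier work on Kempe classes}

For the grids $T(m,n)$ with $m,n\ge6$, there is only one Kempe class when $q=6$
(Bonamy, Bousquet, Feghali and Johnson \cite{BBFJ}) and when $q=5$ (Cranston
and Mahmoud \cite{CM}). Salas and Sokal \cite{SS} review the subject and treat
other lattices on the torus.

For $q=4$, Tutte \cite{Tutte} found a parity invariant. Fisk
\cite{Fisk73,Fisk77} developed the theory of the degree, and proved that it is
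a multiple of $6$ on three-colorable triangulations. The face signs used below
go back to Heawood \cite{Heawood}, as does the fact that their sum around a
vertex is divisible by~$3$.

C\'epas \cite{Cepas} gave a short sign-reversal argument for a related
invariant of three-edge-colorings of the hexagonal lattice, the parity of the
total chirality; see \cite{CA} for further invariants of that model. When the
edge-coloring comes from a four-coloring $f$ of the dual triangulation, its
total chirality is $\pm2\deg f$. Its parity therefore does not separate the
colorings considered here.

We retain two ideas of Mohar and Salas. A parity count at the vertices of one
color in the recolored region is the last step in their proof of
\cite[Theorem~3.4]{MS}; we apply such a count to the degree itself, without the
auxiliary torus. Enlarging a grid by strips of width three is the method of
\cite[Lemma~5.3]{MS}; our array allows this in both directions independently,
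so that only one starting coloring is needed.

\section{Four-colorings of triangulations}\label{sec.degree}

Throughout this section, $T$ is a triangulation of a closed oriented surface
and $f$ is a four-coloring of $T$.

\subsection{The degree as a sum of winding numbers}

Suppose that the vertices of a face $t$, in positive order, have colors
$a,b,c$. We say that $t$ \emph{misses} the fourth color $d$, and we let
$\eps(t)=\pm1$ be the sign of the arrangement $(a,b,c,d)$ of $1,2,3,4$. A cyclic
shift of $a,b,c$ does not alter this sign. The \emph{degree} of $f$ is
\[
\deg f \;=\; \sum_{t\text{ misses }4}\eps(t).
\]
This signed count of the faces colored $1,2,3$ is the usual degree of $f$ as a
map from $T$ to the boundary of a tetrahedron.

Let $v$ be a vertex of color $a$. Arrange the other colors in a directed
triangle $b\to c\to d\to b$, with $(a,b,c,d)$ even. As we go around $v$ in the
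positive direction, the colors of its neighbors trace a closed walk on this
triangle. Each face $t$ at $v$ gives one step of the walk, which goes forwards
if $\eps(t)=1$ and backwards if $\eps(t)=-1$. The step uses the side opposite
the color that $t$ misses.

A closed walk enters each corner as often as it leaves it, so the net number of
forward steps is the same on all three sides. We call this integer the
\emph{winding number} $w(v)$. Thus
\begin{equation}\label{eq.side}
w(v)\;=\;\sum_{t\ni v,\ t\text{ misses }j}\eps(t)
\qquad\text{for each color } j\ne f(v).
\end{equation}
Adding these three equations gives
\begin{equation}\label{eq.star}
3w(v)\;=\;\sum_{t\ni v}\eps(t),
\qquad\text{and hence}\qquad w(v)\equiv\rho(v)\pmod 2 .
\end{equation}

\begin{lemma}\label{lem.degree}
For any colors $i$ and $j$,
\[
\deg f\;=\;\sum_{f(v)=i}w(v)\;=\;\sum_{t\text{ misses }j}\eps(t).
\]
\end{lemma}

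\begin{proof}
Call the two sums $W_i$ and $D_j$. If $i\ne j$, every face that misses $j$ has
exactly one vertex of color $i$, so $W_i=D_j$ by \eqref{eq.side}. Given $j$,
choose $i\notin\{j,4\}$; then $D_j=W_i=D_4=\deg f$. Hence every $D_j$, and so
every $W_i$, equals $\deg f$.
\end{proof}

\subsection{The Kempe invariant}

\begin{theorem}[Mohar and Salas \cite{MS}]\label{thm.invariant}
Let $T$ be a three-colorable triangulation of a closed oriented surface. Then
any two four-colorings $f,g$ in the same Kempe class satisfy
$\deg f\equiv\deg g\pmod{12}$.
\end{theorem}

\begin{proof}
We may assume that $g$ arises from $f$ by exchanging colors $a,b$ on one
component $K$. Signs and winding numbers refer to $f$.

\smallskip\noindent\emph{Modulo $4$.}
Fix a color $j\notin\{a,b\}$. The faces that miss $j$ are the same for $f$ and
for $g$. In each of them the vertices colored $a$ and $b$ are adjacent, so $K$
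contains both or neither. The Kempe change reverses the sign of the face in the
first case and preserves it in the second. By Lemma~\ref{lem.degree} and
\eqref{eq.side},
\begin{equation}\label{eq.change}
\deg f-\deg g\;=\;2\sum_{v\in K,\ f(v)=a}w(v).
\end{equation}
In a three-coloring two colors alternate around each vertex, so $T$ is even.
By \eqref{eq.star} every $w(v)$ is even, and \eqref{eq.change} is a multiple
of~$4$.

\smallskip\noindent\emph{Modulo $3$.}
Let $U$ be one color class of a three-coloring of $T$. Every face has exactly
one vertex in $U$, so Lemma~\ref{lem.degree} and \eqref{eq.star} give
\[
4\deg f\;=\;\sum_t\eps(t)\;=\;3\sum_{v\in U}w(v).
\]
Thus $3$ divides $\deg f$, and for the same reason it divides $\deg g$.
\end{proof}

\noindent{\bf Remark.}
The first half of the proof shows that the degree modulo $4$ is a Kempe
invariant of every even triangulation of a closed oriented surface.

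\section{Consequences for the triangulations $\bm{T(3L,3M)}$}\label{sec.torus}

In $T(m,n)$ each vertex lies on six faces. By \eqref{eq.star}, $w(v)$ is
therefore $0$ or $\pm2$, and it is non-zero exactly when all six steps of the
walk go the same way. In other words,
\begin{equation}\label{eq.six}
|w(v)|\;=\;
\begin{cases}
2&\text{if the colors around $v$ have the form $b,c,d,b,c,d$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In particular, $w(x,y)=0$ whenever $f(x-1,y)\ne f(x+1,y)$.

\begin{theorem}\label{thm.existence}
For all $L,M\ge3$, the triangulation $T(3L,3M)$ has a four-coloring $f$ with
$|\deg f|=6$.
\end{theorem}

\begin{proof}
Let $A(x,y)$, $0\le x,y\le12$, be the entry in column $x$ and row $y$ of the
following array.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{r||ccccccccc|ccc|c}
y\backslash x&0&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline\hline
 0 & 1&2&1&3&4&1&2&4&3 & 1&2&3 & 1\\
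 1 & 2&4&3&4&2&3&\boxed{4}&3&1 & 2&4&1 & 2\\
 2 & 4&3&1&2&1&4&2&1&2 & 4&3&2 & 4\\
 3 & 3&1&2&4&3&2&1&3&\boxed{4} & 3&1&4 & 3\\
 4 & 1&2&4&3&1&4&3&4&2 & 1&4&2 & 1\\
 5 & 3&\boxed{4}&3&1&2&3&1&2&1 & 3&2&1 & 3\\
 6 & 4&2&1&2&4&1&2&4&3 & 4&1&3 & 4\\
 7 & 2&1&3&4&1&2&4&3&1 & 2&3&4 & 2\\
 8 & 3&4&2&1&2&3&1&2&4 & 3&1&2 & 3\\ \hline
 9 & 1&2&1&3&4&1&2&4&3 & 1&2&3 & 1\\
10 & 2&3&4&2&1&2&4&3&1 & 2&3&1 & 2\\
11 & 3&4&2&1&3&4&1&2&4 & 3&1&2 & 3\\ \hline
12 & 1&2&1&3&4&1&2&4&3 & 1&2&3 & 1
\end{array}
\]
We use three properties, which are read off the array.
\begin{itemize}
\item[(i)] Columns $0$, $9$ and $12$ are identical, and so are rows $0$, $9$
and $12$.
\item[(ii)] Each entry differs from the entries immediately to its right, below
it, and diagonally below it to the right.
\item[(iii)] The three boxed entries are the only $4$'s that stand between two
equal entries of their row.
\end{itemize}

Take columns $0,\dots,8$ once, followed by $L-3$ copies of the block of columns
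$9,10,11$, and treat the rows likewise with $M-3$ copies. Explicitly, put
$r(x)=x$ for $x\le8$ and $r(x)=9+(x\bmod 3)$ for $x\ge9$, and define
\[
f(x,y)\;=\;A\bigl(r(x),r(y)\bigr),\qquad 0\le x<3L,\quad 0\le y<3M .
\]
If $x'$ follows $x$ in $\Z_{3L}$, then $r(x')$ and $r(x)+1$ are equal or both
belong to $\{0,9,12\}$. The same holds in the second coordinate. By (i), each
unit square of the torus is therefore colored like a unit square of the array.
By (ii), $f$ is proper.

To find the degree, we look for the vertices $(x,y)$ of color $4$ whose two
horizontal neighbors have the same color. If $r(x)\notin\{0,9\}$, these
neighbors have colors $A(r(x)\pm1,r(y))$, and by (iii) they agree only at a
boxed entry. If $r(x)\in\{0,9\}$, then $r(y)$ is $2$ or $6$; the left neighbor
comes from column $8$ or $11$, and the right one from column $1$ or $10$. In
row $2$ this gives $2$ on the left and $3$ on the right, and in row $6$ it gives
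$3$ on the left and $1$ or $2$ on the right. So they never agree.

By \eqref{eq.six}, only the boxed entries can contribute to
$\sum_{f(v)=4}w(v)$. Each occurs exactly once in $f$, at $(6,1)$, $(8,3)$ and
$(1,5)$ respectively. Around each of these vertices the colors, in the order
\eqref{eq.nbrs}, are $3,1,2,3,1,2$. Their three winding numbers are thus equal,
with absolute value $2$, and Lemma~\ref{lem.degree} gives $|\deg f|=6$.
\end{proof}

We can now recover every case of non-ergodicity established in \cite{MS}.

\begin{corollary}[Mohar and Salas \cite{MS}]\label{cor.main}
Let $T=T(3L,3M)$ with $L,M\ge3$, or let $T=T(6,6p)$ with $p$ odd. Then $T$ has
a four-coloring of degree congruent to $6$ modulo $12$, and $\kappa(T,4)\ge2$.
Thus the zero-temperature WSK algorithm with four colors is not ergodic on $T$.
\end{corollary}

\begin{proof}
For $L,M\ge3$, take the coloring of Theorem~\ref{thm.existence}. On $T(6,6p)$
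we use, as in \cite{MS}, Fisk's coloring of $(x,y)$ by the pair
$(x\bmod2,\;y\bmod2)$. The $9p$ vertices of one color all see the same sequence
$b,c,d,b,c,d$, so the degree is $\pm18p\equiv6\pmod{12}$. In both cases $T$ also
has a coloring with colors $2,3,4$ only, whose degree is $0$. By
Theorem~\ref{thm.invariant}, the two colorings lie in different Kempe classes.
\end{proof}

\noindent{\bf Remark.}
On $T(4,4)$ the coloring by $(x\bmod2,\;y\bmod2)$ has degree $\pm8$. By
\eqref{eq.change}, exchanging the two colors of one row makes the degree $0$.
Hence ``three-colorable'' cannot be weakened to ``even'' in
Theorem~\ref{thm.invariant}.

\section{Summary and open problems}\label{sec.summary}

The modulus $12$ in the Mohar--Salas invariant has two separate sources. When
all vertex degrees are even, the degree of a four-coloring can change only by
multiples of $4$. When there is a three-coloring, the degree is moreover always
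a multiple of $3$. On the torus, three vertices in a fixed $9\times9$ block
account for a degree of $\pm6$ on every grid $T(3L,3M)$ with $L,M\ge3$.

Our argument gives only a lower bound on $\kappa(T(3L,3M),4)$. By a theorem of
Fisk \cite{Fisk77b}, which we have not needed, the four-colorings of these
grids with degree divisible by $12$ form a single Kempe class. We do not know
into how many classes the remaining colorings fall for general $L$ and~$M$.

\end{document}
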